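\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}

\def\IZ{{\mathbb Z}}
\def\IQ{{\mathbb Q}}
\def\IR{{\mathbb R}}
\def\IC{{\mathbb C}}
\def\oQ{\overline{\mathbb Q}}
\def\cO{{\cal O}}
\def\tr{{\rm tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Arithmetic parabolic characters of the free group $F_2$: universal supergroup density in the complement of the Riley slice.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma_w\subset PSL(2,\IC)$ be the group generated by two parabolics with Riley parameter $w$. Martin proved that, given one such group, the parameters $w$ for which $\Gamma_w$ contains a conjugate of it are dense in the complement of the Riley slice. We prove this for every finitely generated subgroup $H$ of $PSL(2,\oQ)$, with no conjugation, and we identify the supergroup: for a dense set of algebraic $w$ we have $H\subset\Gamma_w=PSL(2,\IZ[w])$. In particular $S$-arithmetic groups are dense in the complement of the Riley slice, and also in the real interval $[-4,4]$. If $H$ is not free, then algebraicity up to conjugacy is necessary. The groups we construct have infinitely many Nielsen classes of parabolic generating pairs. Finally we prove that $S$-arithmetic supergroups of a conjugate of $H$ are dense among the Zariski dense nondiscrete representations of any finitely generated group, in every component of its character variety of dimension at least two.
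\end{abstract}

\section{Introduction.}

For a finitely generated group $G$ let $R(G)$ be the set of homomorphisms $\rho:G\to PSL(2,\IC)$. This is an affine algebraic set defined over $\IQ$. A representation with Zariski dense image is determined up to conjugacy by its {\em character} $\tr^2\rho$. We read matrices modulo sign unless a lift is specified, and for a subring $A\subset\IC$ we write $PSL(2,A)$ for the image of $SL(2,A)$. We call a subgroup of $PSL(2,\IC)$ {\em $S$-arithmetic} if it has a conjugate commensurable with $PSL(2,\cO_S)$, where $\cO_S$ is a ring of $S$-integers in a number field.

Most of this paper concerns representations of $F_2$ which send both generators to parabolics. Put
\[ x(t)=\begin{bmatrix}1&t\\0&1\end{bmatrix},\qquad y(t)=\begin{bmatrix}1&0\\t&1\end{bmatrix},\qquad f=x(1),\qquad g_z=y(z). \]
Any two noncommuting parabolics are simultaneously conjugate to $f$ and $g_z$ for some $z\neq0$. The number $\gamma(f,g_z)=\tr[f,g_z]-2=z^2$ is unchanged by Nielsen moves on the pair. We set $\Gamma_z=\langle f,g_z\rangle$, so that $\Gamma_{-z}=\Gamma_z$ and
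\begin{equation}\label{upper} \Gamma_z\subset PSL(2,\IZ[z]). \end{equation}
We first recall what is known about these groups.

\subsection{Discrete and free points.}

The set of $z$ for which $\Gamma_z$ is discrete and free of rank two is closed, by J\o rgensen's theorem on algebraic limits \cite{JK}. Its interior is the {\em Riley slice} ${\cal R}$, studied by Keen and Series \cite{KS}. We write $\Omega$ for the open set where $\Gamma_z$ is not both discrete and free of rank two, so that $\overline\Omega=\IC\setminus{\cal R}$. Ohshika and Miyachi \cite{OM} showed that $\Omega$ is a Jordan domain.

Since $\Gamma_4$ is free on its generators, a nontrivial relation between $f$ and $g_z$ holds for only finitely many $z$, all algebraic. Hence every transcendental point of $\Omega$ gives a free nondiscrete group, and the nondiscrete points are dense in $\overline\Omega$.

\subsection{Points which are not free.}

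The discrete groups $\Gamma_z$ which are not free were classified by Akiyoshi, Ohshika, Parker, Sakuma and Yoshida \cite{AOPSY}, following an announcement of Agol. Far less is known about the nondiscrete ones. It is a problem going back to Lyndon and Ullman \cite{LU} whether $\Gamma_z$ can be free for a nonzero rational $z\in(-4,4)$; see \cite{KK,JY} for progress.

One may ask more precisely when the inclusion (\ref{upper}) has finite index. Detinko, Flannery and Hulpke \cite{DFH} verified $S$-arithmeticity by computer for a range of rational parameters. Nyberg-Brodda \cite{NB} identified $\Gamma_{r/p}$ as a congruence subgroup of $PSL(2,\IZ[1/p])$ when $p$ is prime and $r$ is small. Brody, Fisher, Mj and van Limbeek \cite{BFMV} showed that the conjectural Greenberg--Shalom hypothesis would give finite index for every nonintegral rational $z\in(-4,4)$, and they draw a related conditional conclusion for nonintegral algebraic $z$. We know of no earlier unconditional result which gives $S$-arithmetic parameters dense in an open set or an interval.

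\subsection{Supergroup density.}

The closest earlier result is the following, which Martin proved by identifying $\overline\Omega$ with the Julia set of a semigroup of polynomials.

\begin{theorem}[Martin \cite{M}]\label{martin} Let $z\neq0$. Every open set which meets $\overline\Omega$ contains a point $w$ such that $\Gamma_w$ contains a conjugate of $\Gamma_z$.
\end{theorem}

Here the target group must itself be generated by two parabolics, and the supergroup $\Gamma_w$ is not determined. In \S2 we allow any finitely generated target with algebraic entries, and we obtain equality in (\ref{upper}). In \S3 we improve the count of Nielsen classes in \cite{M} from arbitrarily many to infinitely many. In \S4 we replace the parabolic representations of $F_2$ by a general variety of representations.

\section{Main result.}

\begin{theorem}\label{main} For each $\lambda\in\IC$ exactly one of the following holds.
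\begin{enumerate}
\item $\lambda\in{\cal R}$, so that $\Gamma_z$ is discrete and free for all $z$ near $\lambda$.
\item For every neighbourhood $V$ of $\lambda$ and every finitely generated subgroup $H\subset PSL(2,\oQ)$ there is an algebraic number $w\in V$ such that $2$ and $w$ are units of $\IZ[w]$ and
\[ H\subset\Gamma_w=PSL(2,\IZ[w]). \]
In particular $\Gamma_w$ is $S$-arithmetic.
\end{enumerate}
If $\lambda\in[-4,4]$ and $H\subset PSL(2,\oQ\cap\IR)$, then $w$ can be chosen real.
\end{theorem}

The proof has three parts. In \S2.2 we find suitable parameters near the origin. Together with Theorem \ref{martin} these already place a conjugate of $H$ inside $\Gamma_w$, but they say nothing about the rest of $\Gamma_w$. The main step is in \S2.3, where we show that a single polynomial equation in $w$ forces $\Gamma_w$ to contain every translation allowed by (\ref{upper}). In \S2.4 we solve such equations on a dense set.

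\subsection{Translations and $\IZ_2$ extensions.}

For $u\neq0$ put
\[ s(u)=\begin{bmatrix}0&-u^{-1}\\u&0\end{bmatrix},\qquad \delta(u)=\begin{bmatrix}u&0\\0&u^{-1}\end{bmatrix}. \]
Direct multiplication gives
\begin{equation}\label{ids}
\begin{gathered} s(u)=x(-u^{-1})\,y(u)\,x(-u^{-1}),\qquad s(1)^{-1}s(u)=\delta(u),\\ s(u)\,x(t)\,s(u)^{-1}=y(-u^2t). \end{gathered}
\end{equation}
If $M\in SL(2,\IC)$ has first column $(a,c)$ with $c\neq0$, then
\begin{equation}\label{bruhat} M=x(a/c)\cdot s(c)\,x(\tr M/c)\cdot x(a/c)^{-1}. \end{equation}

For a group $\Gamma\subset PSL(2,\IC)$ let
\[ T(\Gamma)=\{t\in\IC: x(t)\in\Gamma\}. \]
This additive group does not change when $\Gamma$ is conjugated by a translation. If an upper triangular matrix with diagonal $(u,u^{-1})$ normalises $\Gamma$, then $u^2T(\Gamma)=T(\Gamma)$.

As in \cite{M} we use the involution $\phi_z=s(\sqrt z)$, for $z\neq0$. It interchanges $f$ and $g_z^{-1}$ and so normalises $\Gamma_z$. Consequently
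\begin{equation}\label{sym} y(zt)\in\Gamma_z\quad\mbox{for all } t\in T(\Gamma_z). \end{equation}

Call a subring of $\oQ$ {\em admissible} if it is finitely generated and contains $1/2$. We need two classical theorems about a ring $\cO_S$ of $S$-integers for which $S$ contains a finite place. By Vaserstein \cite{Va} (see also Liehl \cite{Li}), if $I$ is a nonzero ideal then $x(I)$ and $y(I)$ generate a subgroup of finite index in $SL(2,\cO_S)$. By Serre \cite{Se}, every subgroup of finite index in $SL(2,\cO_S)$ contains a principal congruence subgroup.

\begin{lemma}\label{elem} Let $A$ be admissible, with field of fractions $K$.
\begin{enumerate}
\item For each integer $m\geq1$ the group $\langle x(mA),y(mA)\rangle$ contains a principal congruence subgroup of $SL(2,\cO_K)$.
\item $\langle x(A),y(A)\rangle=PSL(2,A)$, and this group is $S$-arithmetic.
\item If $z\in A^\times$ and $A\subset T(\Gamma_z)$, then $\Gamma_z=PSL(2,A)$ and $A=\IZ[z]$.
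\end{enumerate}
\end{lemma}
\noindent{\bf Proof.} The ring $A\cO_K$ is finitely generated and lies between $\cO_K[1/2]$ and $K$. It therefore equals $\cO_S$ for a finite set $S$ containing a finite place. As $\IQ A=K$, there is an integer $m_0\geq1$ with $m_0\cO_K\subset A$, and then $m_0\cO_S\subset A$. By the two theorems above, $\langle x(mA),y(mA)\rangle$ contains the principal congruence subgroup of $SL(2,\cO_S)$ of some nonzero level $J\subset m_0\cO_S$. This proves the first claim.

Take $m=1$. Then $J$ is an ideal of $A$ and the ring $A/J$ is finite, so $SL(2,A/J)$ is generated by elementary matrices. The second claim follows. In the third, (\ref{sym}) gives $y(A)\subset\Gamma_z$. Hence
\[ PSL(2,A)\subset\Gamma_z\subset PSL(2,\IZ[z])\subset PSL(2,A), \]
and all these groups are equal. \hfill$\Box$

\subsection{Arithmetic points near the origin.}

We call $(A,\zeta)$ a {\em seed} if $A$ is an admissible ring which is additively generated by the squares of its units, $\zeta\in A^\times$, and
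\[ \Gamma_{\zeta^2}=PSL(2,A). \]
For example $(\IZ[1/2],1/2)$ is a seed. Indeed $\Gamma_{1/4}$ contains $s(1)$ and $s(1/2)$ by (\ref{ids}), hence also $\delta(1/2)$, and Lemma \ref{elem} applies.

The next lemma is a case of Bashkirov's extension of Dickson's lemma to infinite fields \cite{Ba}. We give a short proof of what we need.

\begin{lemma}\label{dickson} Every number field $K\subset\IC$ contains an element $\xi\neq0$ such that $L=\langle x(\IQ),y(\xi^2\IQ)\rangle$ equals $PSL(2,K)$.
\end{lemma}
\noindent{\bf Proof.} We define inductively when a pair $(Q,P)$ of polynomials in $\IC[X]$ of degree at most $j$ is {\em $j$-regular}. For $j=0$ we require $Q\neq0$. For $j\geq1$ we require that $\deg Q=j$ and that there are constants $a,b$ for which
\[ P_1=P-bQ,\qquad Q_1=Q-aXP_1 \]
satisfy $\deg P_1=j-1$ and form a $(j-1)$-regular pair $(Q_1,P_1)$. The constants are determined by cancelling the terms in $X^j$. Thus regularity is the nonvanishing of finitely many successive rational functions of the coefficients, and is a Zariski open condition. There are $j$-regular pairs with $P$ monic of degree $j$: start from $(1,1)$ and run the recursion backwards with $a=b=1$.

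Let $n=[K:\IQ]$. The $n$ complex embeddings $\xi\mapsto(\xi_1,\ldots,\xi_n)$ make $K$ a Zariski dense subset of $\IC^n$. Put $P_\xi=\prod_i(X-\xi_i^2)$. Each of the following conditions defines a nonempty Zariski open set of pairs $(\xi,Q)$ with $\xi\in\IC^n$ and $\deg Q\leq n$:
\begin{itemize}
\item $(Q,P_\xi)$ is $n$-regular;
\item the $\xi_i$ are nonzero and the $n$ numbers $Q(\xi_i^2)^2$ are distinct.
\end{itemize}
We can therefore satisfy both with $\xi\in K$ and $Q\in\IQ[X]$. Then $P=P_\xi$ lies in $\IQ[X]$, and all the constants in the recursion are rational.

Put $r=\xi^2$. The matrix $x(-a)y(-br)\in L$ carries the column vector $(Q(r),rP(r))$ to $(Q_1(r),rP_1(r))$. After $n$ such steps and one further element of $y(r\IQ)$ we reach a vector $(Q_0,0)$ with $Q_0\in\IQ^\times$. But $P(r)=0$. So $L$ contains an upper triangular matrix with diagonal entries $u^{\pm1}$, where $u=Q(r)/Q_0$. Since $u^2$ has $n$ distinct conjugates, $T(L)\supset\IQ[u^2]=K$. Finally $s(\xi)$ normalises $L$, so $y(K)\subset L$ and $L=PSL(2,K)$. \hfill$\Box$

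\medskip

We now clear denominators. The use of diagonal matrices to enlarge a group of translations until Vaserstein's theorem applies is standard; see for instance \cite{Sa}.

\begin{theorem}\label{seeds} Let $R\subset\oQ$ be a finitely generated ring with field of fractions $K$. There are $\xi\in K^\times$ and $N_0\geq1$ such that for every positive multiple $N$ of $N_0$ there is a seed $(A,\xi/N)$ with $R\subset A$.
\end{theorem}
\noindent{\bf Proof.} Take $\xi$ from Lemma \ref{dickson}. Every $t\in K$ equals $(\frac{t+1}2)^2-(\frac{t-1}2)^2$. Hence there are $u_1,\ldots,u_k\in K^\times$ such that
\[ A_0=\IZ[u_1^{\pm2},\ldots,u_k^{\pm2}] \]
contains $R$, $1/2$, $\xi$ and $\xi^{-1}$. Write each $\delta(u_i)$ as a word in $x(\IQ)$ and $y(\xi^2\IQ)$, and let $N_0$ be a common denominator of the rational numbers which occur. If $N_0$ divides $N$, then every $\delta(u_i)$ lies in $\langle x(1/N),y(\xi^2/N)\rangle$.

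Put $\zeta=\xi/N$. Conjugation by $\delta(\sqrt N)$ carries this group to $\Gamma_{\zeta^2}$ and fixes each $\delta(u_i)$. So $T=T(\Gamma_{\zeta^2})$ is an $A_0$-module containing $1$. In particular it contains $N\xi^{-2}$ and $N^2\xi^{-2}$, and (\ref{sym}) shows that $y(1/N)$ and $y(1)$ lie in $\Gamma_{\zeta^2}$. By (\ref{ids}) so do $s(1/N)$, $s(1)$ and $\delta(1/N)$.

Thus $T$ contains the admissible ring $A=A_0[N^{-2}]$, in which $\zeta$ is a unit. Lemma \ref{elem} gives $\Gamma_{\zeta^2}=PSL(2,A)$. This group contains the $\delta(u_i)$, so the $u_i$ are units of $A$, as is $N$. Hence $A$ is additively generated by squares of units. \hfill$\Box$

\subsection{Extracting a square root enlarges the ring.}

For $h=\pm\begin{bmatrix}a&b\\c&d\end{bmatrix}$ define
\[ q(h)=c\,(a+d). \]
This does not depend on the sign, and it is unchanged when $h$ is conjugated by a translation.

\begin{theorem}\label{root} Let $(A,\zeta)$ be a seed and let $\Gamma\subset PSL(2,\IC)$ be a group containing $f$. Suppose that $h\in PSL(2,\IC)$ normalises $\Gamma$, that $h^2\in\Gamma$, and that $q(h)=\zeta$. Put $\tau=\tr^2h$. Then $\tau\neq0$, the group $\Gamma$ contains a conjugate of $PSL(2,A)$, and
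\[ A[\tau,\tau^{-1}]\subset T(\Gamma). \]
\end{theorem}
\noindent{\bf Proof.} Write $T=T(\Gamma)$. Lift $h$ to a matrix with trace $t$ and lower left entry $c$. Then $ct=\zeta\neq0$ and $\tau=t^2\neq0$. The matrix $h^2=th-I$ has lower left entry $\zeta$ and trace $\tau-2$.

We first apply (\ref{bruhat}) to $h^2$. It shows that a conjugate $\Gamma'$ of $\Gamma$ by a translation contains
\[ M=s(\zeta)\,x\big((\tau-2)/\zeta\big). \]
The group $\Gamma'$ contains $f$ and $MfM^{-1}=y(-\zeta^2)$, and so it contains $\Gamma_{\zeta^2}=PSL(2,A)$. In particular it contains $\delta(u)$ for every $u\in A^\times$. Since the squares of units generate $A$ additively, $T=T(\Gamma')$ is an $A$-module containing $A$. Also $s(\zeta)\in\Gamma'$, so $(\tau-2)/\zeta\in T$. Therefore $\tau\in T$, and
\begin{equation}\label{key} c^{-2}=\tau\zeta^{-2}\in T. \end{equation}

Next we apply (\ref{bruhat}) to $h$. It shows that another conjugate $\Gamma''$ of $\Gamma$ by a translation is normalised by $M'=s(c)\,x(t/c)$. By (\ref{key}) and (\ref{ids}),
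\[ y(1)=M'\,x(-c^{-2})\,M'^{-1}\in\Gamma''. \]
Hence $s(1)\in\Gamma''$, and the upper triangular matrix
\[ s(1)^{-1}M'=\delta(c)\,x(t/c) \]
normalises $\Gamma''$. It follows that $c^2T=T$. As $\tau=\zeta^2c^{-2}$ and $\zeta\in A^\times$, we have $\tau T=T$. Together with $A\subset T$ this proves the theorem. \hfill$\Box$

\subsection{Word polynomials and their zeros.}

Let $W$ be a word in $f$ and $g=g_z$, regarded as a matrix in $SL(2,\IZ[z])$, and let $(a_W,c_W)$ be its first column. The element
\[ f\phi_z=\begin{bmatrix}\sqrt z&-1/\sqrt z\\ \sqrt z&0\end{bmatrix} \]
normalises $\Gamma_z$ and has square $fg^{-1}$ in $PSL(2,\IC)$. We use it because the square of its trace is the parameter $z$ itself. Define
\begin{equation}\label{qW} q_W(z)=q(W^{-1}f\phi_zW)=z\,a_W^2-z\,a_Wc_W+c_W^2\in\IZ[z]. \end{equation}
Since $a_W(0)=1$ and $c_W(0)=0$, we have $q_W(z)=z+O(z^2)$. So $q_W$ is never constant.

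\begin{corollary}\label{full} If $(A,\zeta)$ is a seed and $q_W(w)=\zeta$, then $w$ is algebraic, $\IZ[w]=A[w,w^{-1}]$ and $\Gamma_w=PSL(2,\IZ[w])$.
\end{corollary}
\noindent{\bf Proof.} The equation shows that $w$ is algebraic and nonzero. Theorem \ref{root}, with $\Gamma=\Gamma_w$ and $h=W^{-1}f\phi_wW$, gives $A[w,w^{-1}]\subset T(\Gamma_w)$. Now use Lemma \ref{elem}. \hfill$\Box$

\medskip

Here are some of these polynomials.
\begin{center}
\begin{tabular}{|c|c|}
\hline
word $W$ & polynomial $q_W$\\ \hline
$g^k$ & $z+k(k-1)z^2$\\ \hline
$f^{-1}g$ & $z-2z^2+2z^3$\\ \hline
$f^{-1}g^{-1}$ & $z+4z^2+2z^3$\\ \hline
\end{tabular}
\end{center}
The last row and the seed $(\IZ[1/2],1/2)$ show, for instance, that $\Gamma_w=PSL(2,\IZ[w])$ whenever $4w^3+8w^2+2w=1$.

It remains to find zeros of the $q_W$ throughout $\overline\Omega$. We start with the $c_W$. The next lemma is in substance Martin's, and it uses the word identities which appear in \cite{M}; see also \cite{Gi}. We give a direct proof.

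\begin{lemma}\label{values} Let $V$ be an open set meeting $\overline\Omega$, and let $\zeta\in\IC$. There is a word $W$ such that $c_W$ is nonconstant and takes the value $\zeta$ in $V$.
\end{lemma}
\noindent{\bf Proof.} Choose $z_0\in V$ with $\Gamma_{z_0}$ nondiscrete, and a word $W$ whose value at $z_0$ is nontrivial and very close to the identity. This element cannot fix all of $\infty$, $g(\infty)$ and $g^2(\infty)$. After conjugating it by $1$, $g$ or $g^2$ we may assume that $0<|c_W(z_0)|<1$. As $c_W(0)=0$, the polynomial $c_W$ is nonconstant. From (\ref{ids}) and (\ref{bruhat}) we obtain
\begin{equation}\label{cw} c_{Wf^mW^{-1}}=-m\,c_W^2,\qquad c_{WfW^{-1}fW}=c_W(1-c_W^2). \end{equation}
By the first identity, $m\,c_W^{2^k}$ is the lower left entry of a word for all $m,k\geq1$.

The open set $c_W(V)$ contains a sector of an annulus $r_1<|t|<r_2$ with $0<r_1<r_2<1$. For large $k$ the image of $V$ under $c_W^{2^k}$ therefore contains the whole annulus $r_1^{2^k}<|t|<r_2^{2^k}$. If $\zeta\neq0$ and $k$ is large, this annulus contains $\zeta/m$ for some integer $m\geq1$. This proves the lemma for $\zeta\neq0$. The case $\zeta=0$ follows from the case $\zeta=1$ and the second identity in (\ref{cw}). \hfill$\Box$

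\medskip

Taking $\zeta^2=z$ recovers Theorem \ref{martin}, since $\langle f,WfW^{-1}\rangle$ is then conjugate to $\Gamma_z$.

\begin{theorem}\label{zeros} If $V$ is an open set meeting $\overline\Omega$, then $q_W(V)$ is a neighbourhood of $0$ in $\IC$ for some word $W$. If $I\subset(-4,0)$ is a nonempty open interval, then $q_W(I)$ is a neighbourhood of $0$ in $\IR$ for some word $W$.
\end{theorem}
\noindent{\bf Proof.} By Lemma \ref{values} some nonconstant $c_W$ vanishes at a point $z_1\in V\setminus\{0,4\}$. Then $a_W(z_1)\neq0$. The equation $zp^2-zp+1=0$ has a holomorphic solution $p(z)$ near $z_1$. The function $a_W/c_W-p$ has a pole at $z_1$, so it takes an integer value $-n$ at some nearby point $z_2\in V$. The word $f^nW$ has first column $(a_W+nc_W,c_W)$, and (\ref{qW}) gives $q_{f^nW}(z_2)=0$. The first claim follows, because a nonconstant polynomial is an open map.

For the second claim write $z+2=2\cos\theta$ and take $W=(fg)^k$. Then $c_W=z\sin k\theta/\sin\theta$, which has a zero $z_1\in I$ when $k$ is large. The real function $a_W/c_W$ has a pole there, so it takes an integer value $-n$ at some $z_2\in I$. Now
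\[ q_{f^nW}(z_1)=z_1\,a_W(z_1)^2<0<c_W(z_2)^2=q_{f^nW}(z_2), \]
and the intermediate value theorem applies. \hfill$\Box$

\subsection{Completion of the proof.}

The two alternatives in Theorem \ref{main} exclude each other, since $PSL(2,\IZ[w])$ has torsion. Let $\lambda\notin{\cal R}$ and let $V$ be an open neighbourhood of $\lambda$. Let $R$ be the ring generated by the entries of a finite set of generators of $H$, so that $H\subset PSL(2,R)$.

Theorem \ref{zeros} gives a word $W$ such that $q_W(V)$ is a neighbourhood of $0$. Theorem \ref{seeds} gives seeds $(A,\xi/N)$ with $R\subset A$ and $N$ arbitrarily large. For large $N$ there is then a point $w\in V$ with $q_W(w)=\xi/N$. By Corollary \ref{full}, $\IZ[w]=A[w,w^{-1}]$ and
\[ H\subset PSL(2,A)\subset PSL(2,\IZ[w])=\Gamma_w. \]
This group is $S$-arithmetic by Lemma \ref{elem}.

If $H$ is real, then so are $R$ and $\xi$. Since $\Gamma_{-w}=\Gamma_w$ we may assume that $\lambda\in[-4,0]$, and we argue in the same way with an interval $I\subset V\cap(-4,0)$. \hfill$\Box$

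\bigskip

We can now say which groups have the supergroup density property.

\begin{corollary}\label{class} Let $H\subset PSL(2,\IC)$ be finitely generated and not free. The following are equivalent.
\begin{enumerate}
\item $H$ is conjugate into $PSL(2,\oQ)$.
\item $H$ is conjugate into $\Gamma_w$ for a dense set of $w\in\Omega$.
\item $H$ is conjugate into $\Gamma_w$ for at least one $w\in\IC$.
\end{enumerate}
\end{corollary}
\noindent{\bf Proof.} The first statement implies the second by Theorem \ref{main}, and the second implies the third. If the third holds, then $\Gamma_w$ is not free, so $w$ is algebraic. \hfill$\Box$

\medskip

For free $H$ the only further possibility is that $H$ is conjugate into $\Gamma_z$ with $z$ transcendental, and Theorem \ref{martin} covers that case.

By rigidity, every lattice in $PSL(2,\IC)$ is conjugate into $PSL(2,\oQ)$; see \cite[Corollary 3.2.4]{MR}. So, given finitely many orientable hyperbolic $3$-orbifolds of finite volume, closed or not, there is a dense set of $w\in\Omega$ for which $\Gamma_w$ contains all their fundamental groups at once. The groups can even be nested along any prescribed route.

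\begin{corollary} Let $V_1,V_2,\ldots$ be open sets meeting $\overline\Omega$. There are $w_n\in V_n$ such that
\[ \Gamma_{w_1}\subset\Gamma_{w_2}\subset\cdots\qquad\mbox{and}\qquad\bigcup_n\Gamma_{w_n}=PSL(2,\oQ). \]
\end{corollary}
\noindent{\bf Proof.} Enumerate $PSL(2,\oQ)$ as $h_1,h_2,\ldots$, put $w_0=0$, and apply Theorem \ref{main} successively to $H=\langle\Gamma_{w_{n-1}},h_n\rangle$ and $V_n$. \hfill$\Box$

\medskip

\noindent{\bf Remark.} We have no control over the degree of $w$. In particular Theorem \ref{main} does not settle the problem of Lyndon and Ullman on rational parameters.

\section{Roots of parabolics and Nielsen classes.}

The second result announced in \cite{M} is that, for each $N$, the groups with at least $N$ Nielsen classes of parabolic generating pairs are dense in $\Omega$. Theorem \ref{main} and the following theorem give a stronger statement, by an independent argument.

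\begin{theorem}\label{nielsen} Suppose that $1/2\in\IZ[w]$ and $\Gamma_w=PSL(2,\IZ[w])$. Then $\Gamma_w$ has infinitely many Nielsen classes of parabolic generating pairs. Infinitely many classes remain when pairs related by an automorphism of $\Gamma_w$ are also identified.
\end{theorem}
\noindent{\bf Proof.} Put $w_k=w/2^k$ for $k\geq0$. Since $g_w$ is a power of $g_{w_k}$,
\[ \Gamma_w\subset\Gamma_{w_k}\subset PSL(2,\IZ[w])=\Gamma_w. \]
So each pair $(f,g_{w_k})$ generates $\Gamma_w$. The Nielsen invariants $\gamma(f,g_{w_k})=w^2/4^k$ are distinct, which proves the first claim.

Fix a nontrivial relation between $f$ and $g_w$, and let $E$ be the finite set of parameters at which it holds. Let $\theta$ be an automorphism of $\Gamma_w$. The elements $f$ and $g_w$ have infinite order and are conjugate to their fourth powers by $\delta(2)^{\pm1}\in\Gamma_w$. A nonparabolic element which is conjugate to its fourth power has multiplier $\mu$ with $\mu^4=\mu^{\pm1}$, and so has finite order. Hence $\theta(f)$ and $\theta(g_w)$ are noncommuting parabolics, and this pair is conjugate to $(f,g_{w'})$ for some $w'\in E$.

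A parabolic has a unique $2^k$-th root in $PSL(2,\IC)$, so
\[ \gamma\big(\theta(f),\theta(g_{w_k})\big)=w'^2/4^k. \]
Thus the $k$-th pair can be identified with the $l$-th only if $4^{k-l}w^2=w'^2$ for some $w'\in E$. For each $k$ this leaves finitely many $l$. \hfill$\Box$

\section{Other varieties of representations.}

Theorem \ref{root} needs only one parabolic, and this lets us leave the Riley family. We call a representation Zariski dense, or nondiscrete, if its image is so in the complex algebraic group $PSL(2,\IC)=PGL(2,\IC)$.

\begin{theorem}\label{general} Let $G$ be a finitely generated group. Let $Y\subset R(G)$ be an irreducible closed subvariety, defined over $\oQ$ and invariant under conjugation, and let $\rho_0\in Y$ be Zariski dense and nondiscrete. Write $d=\dim Y-3$ for the dimension of the set of characters of $Y$. Suppose that either
\begin{itemize}
\item[(a)] $d\geq2$, or
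\item[(b)] $d=1$, and there is $\alpha\in G$ such that $\rho_0(\alpha)$ is parabolic and $\tr^2\rho(\alpha)=4$ for all $\rho\in Y$.
\end{itemize}
Then for every finitely generated $H\subset PSL(2,\oQ)$, every neighbourhood of $\rho_0$ in $Y$ contains a representation whose image is $S$-arithmetic and contains a conjugate of $H$.
\end{theorem}

This applies to $R(F_n)$ for $n\geq2$, to the representation varieties of closed surface groups of genus at least two, and to the family containing the Maskit slice. For example, any pair which generates a dense subgroup of $PSL(2,\IC)$ is a limit of pairs which generate $S$-arithmetic groups.

\subsection{Two lemmas.}

We use the following theorem of Sullivan \cite{Su}, in the form given in \cite[\S2.2]{DD}. If a holomorphic family of nonelementary representations of a finitely generated group over a disk consists of faithful representations, not all conjugate, then all of them are discrete. The next lemma is a variant of its well known consequences on accidental relations and parabolics, for which see also \cite{DD}.

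\begin{lemma}\label{accident} Let $\rho_\lambda$, for $\lambda$ in a disk $D$, be a holomorphic family of Zariski dense nondiscrete representations of $G$, not all conjugate.
\begin{enumerate}
\item There are $e\in G$ and $\lambda_1\in D$ such that $\rho_{\lambda_1}(e)=1$ and $\rho_\lambda(e)(\infty)$ is not identically $\infty$.
\item Some group $\rho_\lambda(G)$ contains a parabolic.
\end{enumerate}
\end{lemma}
\noindent{\bf Proof.} Some function $\tr^2\rho_\lambda(\eta)$ is nonconstant. On a smaller disk it omits $[0,4]$, and the representations there are nonelementary. Apply Sullivan's theorem to the quotient of $G$ by the common kernel of the family. We obtain $e$ and $\lambda_1$ with $\rho_{\lambda_1}(e)=1$ and $\rho_{\lambda_2}(e)\neq1$ for some $\lambda_2$. The orbit of $\infty$ under $\rho_{\lambda_2}(G)$ is infinite, so after replacing $e$ by a conjugate we have $\rho_{\lambda_2}(e)(\infty)\neq\infty$. This proves the first claim.

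Assume that $\lambda_1=0$, and write $\rho_\lambda(e)=\exp(\lambda^kX+O(\lambda^{k+1}))$ with $k\geq1$ and $X\neq0$ of trace zero. By Zariski density there is $b\in G$ such that a lift $M$ of the image of $b$ at $\lambda=0$ satisfies $\tr(XM)\neq0$ and $XM\neq MX$. Put $\lambda=\mu n^{-1/k}$. With suitable lifts,
\[ \rho_\lambda(e^nb)\longrightarrow\exp(\mu^kX)M\qquad(n\to\infty) \]
locally uniformly in $\mu\in\IC$. The limit is never $\pm I$, because $M$ does not commute with $X$. Its trace is a nonconstant entire function of $\mu$, and so takes one of the values $\pm2$ by Picard's theorem. By Hurwitz's theorem, for large $n$ some $\rho_\lambda(e^nb)$ has trace $\pm2$ and is not $\pm I$. \hfill$\Box$

\medskip

The second lemma is known in greater generality \cite{LZ,Ve}. We recall the proof.

\begin{lemma}\label{over} Let $K$ be a number field and let $\Gamma\subset PGL(2,K)$ be a finitely generated group containing the image of a principal congruence subgroup of $SL(2,\cO_K)$. Then $\Gamma$ is $S$-arithmetic.
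\end{lemma}
\noindent{\bf Proof.} The determinant maps $\Gamma$ onto a finite subgroup of $K^\times/K^{\times2}$. So it suffices to consider the preimage $\Delta\subset SL(2,K)$ of $\Gamma\cap PSL(2,K)$, which is finitely generated. Let $\overline\Delta$ be its closure in $SL(2)$ of the finite adeles of $K$. By hypothesis $\Delta\supset SL(2,K)\cap{\cal K}$ for a compact open subgroup ${\cal K}$. Hence $\Delta=SL(2,K)\cap\overline\Delta$, and strong approximation gives ${\cal K}\subset\overline\Delta$.

Let $S_f$ be the finite set of finite places at which $\Delta$ is unbounded. Proper open subgroups of $SL(2,K_v)$ are compact \cite{Pr}, so $\overline\Delta$ projects onto $SL(2,K_v)$ for each $v\in S_f$. Then $\overline\Delta\cap SL(2,K_v)$ is open and normal in $SL(2,K_v)$, and so is the whole group. At every other place $\Delta$ is bounded, and at almost all it is integral. Thus $\overline\Delta$ is the product of $\prod_{v\in S_f}SL(2,K_v)$ with a compact open subgroup of the remaining factors. Hence $\Delta$ is commensurable with $SL(2,\cO_S)$, where $S$ consists of $S_f$ and the infinite places. \hfill$\Box$

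\subsection{Proof of Theorem \ref{general}.}

A subgroup of $PSL(2,\IC)$ which is not Zariski dense is metabelian or is one of $A_4$, $S_4$, $A_5$. These subgroups are exactly those satisfying the law $[[u_1,u_2],[u_3,u_4]]^{60}=1$, so Zariski density is a Zariski open condition on $R(G)$. Also, a limit of discrete nonelementary representations is discrete \cite{JK}. We may therefore assume that the given neighbourhood of $\rho_0$ is open and consists of Zariski dense nondiscrete representations. Let ${\cal U}\subset Y$ be the union of its conjugates. It is enough to find the required representation in ${\cal U}$.

\medskip

\noindent{\em Step 1: a curve with a fixed parabolic.} There are $\rho_1\in{\cal U}$ and $\alpha\in G$ with $\rho_1(\alpha)$ parabolic. In case (b) this is given. In case (a) we apply Lemma \ref{accident} to a small disk through a smooth point of ${\cal U}$, not tangent to the conjugacy class. After conjugating $\rho_1$, we may choose $\beta\in G$ so that $\rho_1$ lies in
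\[ Z=\{\rho\in Y:\ \rho(\alpha)=f,\ \ \rho(\beta)(\infty)=0\}. \]
This is a fibre of the morphism $\rho\mapsto(\rho(\alpha),\rho(\beta)(\infty))$, whose image has dimension at most $4$ in case (a) and at most $3$ in case (b). So every component of $Z$ has positive dimension.

Since $Z$ is defined over $\oQ$, its algebraic points are dense in the usual topology. Hence there is an irreducible curve $C\subset Z$, defined over $\oQ$, which meets ${\cal U}$. All but finitely many points of $C$ are Zariski dense. Distinct points of $C$ are not conjugate, because a conjugating map would commute with $f$ and fix $0$.

\medskip

\noindent{\em Step 2: two functions which generate the function field.} Choose $\eta\in G$ such that $\tau(\rho)=\tr^2\rho(\eta)$ is nonconstant on $C$. Choose a disk $D\subset C\cap{\cal U}$ of smooth points on which $\tau$ omits $[0,4]$. For $v\in G$ put
\[ \kappa_v(\rho)=q\big(\rho(v^{-1}\eta v)\big). \]
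This is a regular function on $C$, defined over $\oQ$. Where $\tau\neq0,4$, it vanishes exactly when $\rho(v)(\infty)$ is one of the two fixed points of $\rho(\eta)$. We claim that for some $v$ the function $\kappa_v$ is nonconstant, has a zero in $D$, and satisfies $\oQ(C)=\oQ(\tau,\kappa_v)$.

By Lemma \ref{accident} there are $e\in G$ and $\sigma_0\in D$ such that $\sigma_0(e)=1$ and $\Phi(\rho)=\rho(e)(\infty)$ is a meromorphic function on $D$ with a pole at $\sigma_0$. Let $m=[\oQ(C):\oQ(\tau)]$. Choose a fibre of $\tau$ consisting of $m$ distinct Zariski dense representations $\sigma_1,\ldots,\sigma_m$, over a value different from $0$, $4$ and $\tau(\sigma_0)$.

The group $PSL(2,\IC)$ is simple, its algebraic automorphisms are inner, and the $\sigma_i$ are pairwise nonconjugate. By Goursat's lemma, $(\sigma_0,\ldots,\sigma_m)(G)$ is Zariski dense in $PSL(2,\IC)^{m+1}$. Each $\kappa_v(\sigma_i)$ is a nonconstant regular function of $\sigma_i(v)$ alone. Hence there is $u\in G$ such that
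\[ \kappa_u(\sigma_0)\neq0\qquad\mbox{and}\qquad\kappa_{ue}(\sigma_1),\ldots,\kappa_{ue}(\sigma_m)\ \mbox{ are distinct}. \]
Put $v_n=u\alpha^ne$. We make three observations.
\begin{itemize}
\item The numbers $\kappa_{v_n}(\sigma_i)$, $1\leq i\leq m$, are polynomials in $n$ and are distinct at $n=0$. So they are distinct for all large $n$.
\item As $\kappa_u(\sigma_0)\neq0$, the loxodromic $\rho(u^{-1}\eta u)$ has a finite fixed point $p(\rho)$ which is holomorphic near $\sigma_0$. For all large $n$ the function $\Phi-p$ takes the value $-n$ near its pole $\sigma_0$. At such a point $\rho(\alpha^ne)(\infty)=p(\rho)$, so $\kappa_{v_n}(\rho)=0$.
\item Since $\sigma_0(\alpha^ne)=f^n$, we have $\kappa_{v_n}(\sigma_0)=\kappa_u(\sigma_0)\neq0$.
\end{itemize}
Fix a large $n$ and put $v=v_n$ and $\kappa=\kappa_v$. Then $\kappa$ is nonconstant and has a zero in $D$. It takes $m$ distinct values on one fibre of $\tau$, so its degree over $\oQ(\tau)$ is at least $m$. This proves the claim.

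\medskip

\noindent{\em Step 3: specialisation.} Fix a finite generating set of $G$. The entries of the adjoint matrices of the images of these generators are regular functions on $C$. By Step 2 they are rational functions of $\tau$ and $\kappa$ with coefficients in some number field $F$. Hence, for all but finitely many $\rho\in C$,
\begin{equation}\label{field} \rho(G)\subset PGL\big(2,F(\tau(\rho),\kappa(\rho))\big). \end{equation}

Choose a finitely generated ring $R\subset\oQ$ with $H\subset PSL(2,R)$, whose field of fractions contains $F$. The set $\kappa(D)$ is a neighbourhood of $0$. By Theorem \ref{seeds} there are a seed $(A,\zeta)$ with $R\subset A$, and a point $\rho\in D$ satisfying (\ref{field}), such that $\kappa(\rho)=\zeta$. Since $\zeta$ is algebraic, so is $\tau(\rho)$.

Apply Theorem \ref{root} to $\Gamma=\rho(G)$ and $h=\rho(v^{-1}\eta v)$. It shows that $\Gamma$ contains a conjugate of $H$, and that $x(B)\subset\Gamma$ for the admissible ring $B=A[\tau(\rho)^{\pm1}]$. Let $K$ be the field of fractions of $B$. By (\ref{field}) we have $\Gamma\subset PGL(2,K)$.

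Since $\rho(\beta)$ sends $\infty$ to $0$, it conjugates $x(B)$ to $y(tB)$ for some $t\in K^\times$. There is an integer $l\geq1$ with $lB\subset tB$, so $\Gamma$ contains $x(lB)$ and $y(lB)$. Lemmas \ref{elem} and \ref{over} now show that $\Gamma$ is $S$-arithmetic. \hfill$\Box$

\subsection{A curve on which the conclusion fails.}

The parabolic cannot simply be omitted from hypothesis (b). Let $G=\IZ_2*\IZ_3$ and let $Y$ consist of the representations which are faithful on both factors. Then $d=1$, and $Y$ contains Zariski dense nondiscrete representations. We show that no representation in $Y$ has a conjugate of $PSL(2,\IZ[1/2])$ in its image.

Reducible representations have solvable image. An irreducible one is conjugate to one with generators $a=s(u)$ and $b=\begin{bmatrix}1&-1\\1&0\end{bmatrix}$, and every trace is then an integer polynomial in $t=u+u^{-1}$. As $u\to\infty$,
\[ u^{-1}ab\to\begin{bmatrix}0&0\\1&-1\end{bmatrix},\qquad u^{-1}ab^{-1}\to\begin{bmatrix}0&0\\0&1\end{bmatrix}. \]
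So the trace of a product of $n\geq1$ factors $ab^{\pm1}$ has leading term $\pm t^n$. A nontrivial element of the kernel is conjugate to such a product. Hence either the representation is faithful and its image is virtually free, or $t$ and all the traces are algebraic integers. The group $PSL(2,\IZ[1/2])$ is not virtually free and has nonintegral traces, so it occurs in neither case.

\end{document}
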